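\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{shuffle}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
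\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title{Gaps in the rank and symmetry of signature tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonzero signature tensor is known to have rank one exactly when it is symmetric. We show that all other signature tensors are far from both conditions. The least rank of a non-symmetric signature tensor of order $k\ge 4$ is linear in $k$: it exceeds $k/18$ and is at most $\lfloor k/2\rfloor$. Moreover, a signature tensor fixed by $\lceil k/2\rceil$ of the adjacent transpositions is symmetric. This threshold is optimal, and we determine all the sets of adjacent transpositions that can fix a signature tensor.
\end{abstract}

\section{Introduction}

Let $X\colon[0,1]\to\R^d$ be a path, say piecewise smooth. Its iterated integrals of order $k$ are the entries of the tensor
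\[
\sigma^{(k)}(X)=\int_{0<t_1<\dots<t_k<1}\dot X(t_1)\ot\cdots\ot\dot X(t_k)\,dt_1\cdots dt_k\in(\R^d)^{\ot k},
\]
called the \emph{$k$-th signature tensor} of $X$. These tensors go back to Chen \cite{Chen} and are basic objects of rough path theory \cite{FV}. Their algebraic geometry was first developed in \cite{AFS19}, which introduced the \emph{universal variety} of all signature tensors of a given order.

Am\'endola, Galuppi, R\'ios Ortiz, Santarsiero and Seynnaeve began the study of the rank of these tensors. They proved in \cite[Theorem 7.1]{AGRSS} that a nonzero signature tensor has rank one if and only if it is symmetric. Galuppi and Santarsiero \cite{GS24} continued on both sides of this equivalence. They bounded the rank for piecewise linear paths, and found that it equals $\lceil (k+1)/2\rceil$ for a path with two independent segments \cite[Section 3]{GS24}. They also showed that, for $k\geq4$, symmetry in the first or in the last $k-1$ indices forces a signature tensor to be symmetric \cite[Section 5]{GS24}. More recently, Lotter and Prei\ss\ \cite{LoPr} described the linear span of the signature tensors of paths with $s$ segments. It is the sum of the spaces
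\begin{equation}\label{eq:blocks}
\Sym^{\alpha_1}(\R^d)\ot\cdots\ot\Sym^{\alpha_s}(\R^d),\qquad \alpha_1+\dots+\alpha_s=k.
\end{equation}

We ask how close a non-symmetric signature tensor can come to having rank one, or to being symmetric. We look at a single level $k$ and make no assumption on the path or on the dimension $d\ge2$. On the side of symmetry we obtain a complete answer: a space \eqref{eq:blocks} with all $\alpha_i>0$ contains a non-symmetric signature tensor if and only if $s>k/2$ (Theorem \ref{thm:symmetry} and Corollary \ref{cor:blocks}). On the side of rank, the theorem of \cite{AGRSS} says that a non-symmetric signature tensor has rank at least $2$. We replace this by a bound of the optimal order of growth. For $k\ge4$, Theorem \ref{thm:rank} and Example \ref{ex:lowrank} give
\[
1+\frac19\left\lfloor\frac k2\right\rfloor\ \le\ \min\{\rk(T)\mid T\text{ is a non-symmetric signature tensor of order }k\}\ \le\ \left\lfloor\frac k2\right\rfloor .
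\]
We do not determine the exact minimum. We expect it to be the upper bound, and we prove the corresponding inequality only for a special class of tensors.

Section \ref{sec:prelim} fixes notation and draws some consequences of the shuffle identity. In Section \ref{sec:shuffle} we construct linear forms on tensors that are adapted both to shuffles and to adjacent transpositions. We use them in Section \ref{sec:symmetry} to classify partial symmetries. In Section \ref{sec:rank} we show that a signature tensor of small rank is fixed by most adjacent transpositions, deduce the rank bound, and state the problem that remains open.

\section{Signature tensors and their leading forms}\label{sec:prelim}

Our reference for tensor algebras is \cite{Reu}. Throughout, $V$ is a complex vector space of finite dimension $d\ge2$, the order $k$ is at least $2$, and
\[
h:=\lfloor k/2\rfloor,\qquad [n]:=\{1,\dots,n\}.
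\]
In the algebras $\TT((V))=\prod_n V^{\ot n}$ and $\TT(V^*)=\bigoplus_n(V^*)^{\ot n}$ we usually omit the symbol $\ot$, so that $v^n=v^{\ot n}$. We write $\pair{y}{g}$ for the pairing between them. The \emph{shuffle product} is the commutative and associative product on $\TT(V^*)$ with unit $1$ that satisfies
\begin{equation}\label{eq:recursion}
(y\eta)\shuffle(z\xi)=\bigl(y\shuffle (z\xi)\bigr)\eta+\bigl((y\eta)\shuffle z\bigr)\xi\qquad\text{for }y,z\in\TT(V^*),\ \eta,\xi\in V^*.
\end{equation}
In particular, $\eta\shuffle y$ is the sum of all the ways of inserting $\eta$ into $y$.

The exponentials of Lie series form a group $\G(V)\subset\TT((V))$ under the tensor product. By \cite[Theorem 3.2]{Reu}, it consists of the series $g=1+g_1+g_2+\cdots$ that satisfy the \emph{shuffle identity}
\[
\pair{y\shuffle z}{g}=\pair yg\pair zg\qquad\text{for all }y,z\in\TT(V^*).
\]

\begin{definition}
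The \emph{universal variety} is $\U_k(V)=\{g_k\mid g\in\G(V)\}$. Its elements are called \emph{signature tensors}. If $T=g_k$, we call $v=g_1$ the \emph{increment} of $T$.
\end{definition}

For $V=\C^d$, every tensor $\sigma^{(k)}(X)$ lies in $\U_k(V)$. Conversely, by the Chen--Chow theorem, if $g\in\G(V)$ has real coefficients then $g_k=\sigma^{(k)}(X)$ for some piecewise linear path $X$; see \cite[Section 4.3]{AFS19}.

The shuffle identity gives $\pair{\eta^k}{T}=\eta(v)^k/k!$ for $\eta\in V^*$. So $T$ determines $v$ up to a root of unity, and a symmetric signature tensor equals $v^k/k!$. It also gives the linear equations
\begin{equation}\label{eq:linear}
\pair{w\shuffle y}{T}=0\qquad\text{for all }w\in v^\perp\subseteq V^*\text{ and }y\in(V^*)^{\ot (k-1)}.
\end{equation}
All our examples come from the following observation.

\begin{lemma}\label{lem:examples}
Let $v\in V$ and let $L_n\in\Lie^nV$ for $h<n\le k$. Then $v^k/k!+\sum_n L_nv^{k-n}$ is a signature tensor with increment $v$.
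\end{lemma}
\begin{proof}
Put $L=\sum_n (k-n)!\,L_n$. Since $2(h+1)>k$, the series $\exp(L)$ agrees with $1+L$ up to level $k$. Hence the given tensor is the $k$-th level of $\exp(L)\exp(v)\in\G(V)$.
\end{proof}

We use the nonlinear content of the shuffle identity through a leading form. Suppose that $v\neq0$, put $W=v^\perp$, and choose $x\in V^*$ with $x(v)=1$. The splitting $V^*=\C x\oplus W$ grades each $(V^*)^{\ot n}$ by the number of factors in $W$. We call this number the \emph{degree}, and we give $V^{\ot n}$ the dual grading. Let $m(T)$ be the largest degree of a nonzero component of $T$. This component is the \emph{leading form} of $T$.

\begin{definition}
Fix $x\in V^*$ and $N<k$. A tensor $F\in V^{\ot k}$ \emph{vanishes up to level $N$} if $\pair{x^{\shuffle(k-i)}\shuffle y}{F}=0$ for all $i\le N$ and all $y\in(V^*)^{\ot i}$.
\end{definition}

\begin{lemma}\label{lem:leading}
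Let $T\in\U_k(V)$ be non-symmetric with increment $v\ne0$, and let $F$ be its leading form. Then $F$ is fixed by every permutation of the factors that fixes $T$, it annihilates $W\shuffle(V^*)^{\ot(k-1)}$, and it vanishes up to level $h$.
\end{lemma}
\begin{proof}
Permutations preserve the degree, and shuffling with an element of $W$ raises it by one. Together with \eqref{eq:linear}, this proves the first two claims.

Write $T=g_k$ and $m=m(T)$. We have $m\ge1$, because $T$ is not a multiple of $v^k$. It suffices to check the last claim for $y\in(V^*)^{\ot i}$ of degree $m$, with $i\le h$. As $2i\le k$ and $2m>m$,
\[
\pair yg^2=\pair{x^{\shuffle(k-2i)}\shuffle y\shuffle y}{T}=0 .
\]
Therefore $\pair{x^{\shuffle(k-i)}\shuffle y}{F}=\pair{x^{\shuffle(k-i)}\shuffle y}{T}=\pair yg=0$.
\end{proof}

A classical lemma of Haj\'os says that a polynomial with a nonzero root of high multiplicity has many terms. We need the following variant. For $a=(a_0,\dots,a_n)\in\N^{n+1}$, write $|a|=\sum a_i$ and $a!=\prod a_i!$, and put
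\[
p_i(a)=a_0+\dots+a_{i-1}+i\qquad\text{for }i\in[n].
\]
The sequence $p(a)=(p_1(a),\dots,p_n(a))$ is strictly increasing, and together with $|a|$ it determines $a$. We denote the unit vectors of $\N^{n+1}$ by $e_0,\dots,e_n$.

\begin{lemma}\label{lem:sparse}
Let $F\in V^{\ot k}$ vanish up to level $N$. Let $f(a)\in(V^*)^{\ot(|a|+\ell)}$, for $a\in\N^{n+1}$, be a family with
\begin{equation}\label{eq:ladder}
x\shuffle f(a)=f(a+e_0)+\dots+f(a+e_n).
\end{equation}
Suppose that the set $S=\{p(a)\mid |a|=k-\ell,\ \pair{f(a)}{F}\neq0\}$ is nonempty, and let $p^*$ be its lexicographically largest element. For each other element of $S$ take its first entry that differs from the corresponding entry of $p^*$, and let $P$ be the set of these numbers. Then $P$ contains no entry of $p^*$, and $|P|\ge N-\ell+1$.
\end{lemma}
\begin{proof}
If $s\in P$ arises as an $i$-th entry, then $p^*_{i-1}<s<p^*_i$, where $p_0^*=0$. So $s$ is not an entry of $p^*$, and it determines $i=i(s)$. Put $c(a)=\pair{f(a)}{F}/a!$ for $|a|=k-\ell$. The polynomial
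\[
Q(a)=\prod_{s\in P}\bigl(p_{i(s)}(a)-s\bigr)
\]
has degree $|P|$ and is nonzero at exactly one point of the support of $c$. Hence $\sum_a c(a)Q(a)\ne0$.

Now let $b\in\N^{n+1}$ with $|b|\le N-\ell$, and put $t=k-\ell-|b|$. Iterating \eqref{eq:ladder} gives
\[
0=\pair{x^{\shuffle t}\shuffle f(b)}{F}=t!\sum_{|a|=k-\ell}c(a)\prod_{i=0}^n a_i(a_i-1)\cdots(a_i-b_i+1).
\]
These products of falling factorials span the polynomials in $a$ of degree at most $N-\ell$. It follows that $|P|>N-\ell$.
\end{proof}

\section{Shuffling with a covector}\label{sec:shuffle}

Let $\Lambda\subset(V^*)^{\ot2}$ be the span of the elements $\alpha\beta-\beta\alpha$ with $\alpha,\beta\in V^*$. Put
\[
\Z=\Lambda\ot\TT(V^*)\qquad\text{and}\qquad A_p=(V^*)^{\ot(p-1)}\ot\Lambda\ot(V^*)^{\ot(k-p-1)}\quad\text{for }p\in[k-1].
\]
A tensor in $V^{\ot k}$ is fixed by the transposition $(p,p+1)$ if and only if it annihilates $A_p$. We want to move the factor $\Lambda$ from one position to another by means of the equations \eqref{eq:linear}. To this end we attach to each $\eta\in V^*$ two operators on $\TT(V^*)$:
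\[
B_\eta y=\eta\shuffle y+y\eta,\qquad H_\eta z=\eta\shuffle z-2\eta z.
\]

\begin{lemma}\label{lem:operators}
These operators have the following properties.
\begin{enumerate}
\item[(a)] $\eta\shuffle(yz)=(B_\eta y)z+y(H_\eta z)$ for all $y,z\in\TT(V^*)$.
\item[(b)] $H_\eta\Z\subseteq\Z$.
\item[(c)] The elements $B_{\eta_n}\cdots B_{\eta_1}1$ span $(V^*)^{\ot n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is a rewriting of the identity $\eta\shuffle(yz)=(\eta\shuffle y)z+y(\eta\shuffle z)-y\eta z$. For $\varepsilon=\alpha\beta-\beta\alpha$, the same identity gives $H_\eta(\varepsilon z)=(H_\eta\varepsilon)z+\varepsilon(\eta\shuffle z-\eta z)$. This proves (b), since
\[
H_\eta\varepsilon=(\alpha\eta-\eta\alpha)\beta-(\beta\eta-\eta\beta)\alpha+\varepsilon\eta\in\Z.
\]

By induction, (c) follows if the endomorphism $y\eta\mapsto B_\eta y$ of $(V^*)^{\ot n}$ is invertible for $n\ge1$. It equals $\id+\tau$, where $\tau(y\eta)=\eta\shuffle y$ and $\tau(1)=0$. Up to reversal, $\tau$ is the top-to-random shuffle, whose eigenvalues are known to be nonnegative integers \cite{DFP}. Here is a short argument. By \eqref{eq:recursion}, $\tau$ is a derivation of the shuffle product, and it fixes $V^*$. Let $M_i\subseteq(V^*)^{\ot n}$ be spanned by the elements $\eta_1\shuffle\cdots\shuffle\eta_i\shuffle y$. Every value of $\tau$ is a sum of shuffles with covectors, so $(\tau-i)M_i\subseteq M_{i+1}$. As $M_0=(V^*)^{\ot n}$ and $M_{n+1}=0$, all eigenvalues lie in $\{0,\dots,n\}$.
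\end{proof}

For the rest of this section, fix any splitting $V^*=\C x\oplus W$. Let $I_k$ be the span of $W\shuffle(V^*)^{\ot(k-1)}$.

\begin{lemma}\label{lem:span}
The space $(V^*)^{\ot k}$ is spanned by $x^k$, by $I_k$, and by the elements $x^{i}\,(H_{\eta_1}\cdots H_{\eta_t}\varepsilon)$ with $\varepsilon\in\Lambda$, $\eta_1,\dots,\eta_t\in V^*$ and $i+t+2=k$.
\end{lemma}
\begin{proof}
Call this span $E_k$. We argue by induction, starting from the trivial case of order one. Lemma \ref{lem:operators}(a) gives $x\shuffle(x^iz)=(i+2)x^{i+1}z+x^i(H_xz)$, so $x\shuffle E_{k-1}\subseteq E_k$. By the induction hypothesis, $E_k$ therefore contains the span $M$ of $V^*\shuffle(V^*)^{\ot(k-1)}$. Modulo $M$ we have
\begin{equation}\label{eq:move}
(B_\eta y)z\equiv-\,y(H_\eta z).
\end{equation}
In particular $H_{\eta_1}\cdots H_{\eta_{k-2}}\varepsilon\equiv\pm(B_{\eta_{k-2}}\cdots B_{\eta_1}1)\,\varepsilon$. Hence $A_{k-1}\subseteq E_k$ by Lemma \ref{lem:operators}(c).

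Relation \eqref{eq:move} and parts (b) and (c) of Lemma \ref{lem:operators} also show that $A_{p+1}\subseteq A_p+M$ for $p\in[k-2]$. Reversing the order of the factors preserves $M$ and exchanges $A_p$ with $A_{k-p}$, so $A_p\subseteq A_{p+1}+M$ as well. Thus $E_k$ contains every $A_p$. Finally, $\sum_pA_p$ is a complement of $\Sym^kV^*$, and $\Sym^kV^*\subseteq M$ because $k\eta^k=\eta\shuffle\eta^{k-1}$.
\end{proof}

Next we rearrange these elements into families that satisfy \eqref{eq:ladder}, in the manner of Lazard elimination. For $w\in W$, put $G_w^{(i)}=\ad_{H_x}^i(H_w)$. This operator preserves $\Z$, raises the order by $i+1$, and satisfies
\begin{equation}\label{eq:commute}
H_xG_w^{(i)}=G_w^{(i+1)}+G_w^{(i)}H_x .
\end{equation}
Each choice of $n\ge1$, of $w_1,\dots,w_{n-1}\in W$ and of $\varepsilon\in\Lambda$ defines a family
\begin{equation}\label{eq:family}
f(a)=\bigl(B_x^{a_0}1\bigr)\Bigl(G_{w_1}^{(a_1)}\cdots G_{w_{n-1}}^{(a_{n-1})}H_x^{a_n}\varepsilon\Bigr)\in(V^*)^{\ot(|a|+n+1)},\qquad a\in\N^{n+1}.
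\end{equation}

\begin{proposition}\label{prop:family}
The families \eqref{eq:family} have the following properties.
\begin{enumerate}
\item[(a)] Their members of order $k$, together with $x^k$ and $I_k$, span $(V^*)^{\ot k}$.
\item[(b)] Each family satisfies \eqref{eq:ladder}.
\item[(c)] If $f(a)$ has order $k$, then $f(a)\in A_{p_i(a)}+I_k$ for every $i\in[n]$.
\end{enumerate}
\end{proposition}
\begin{proof}
In Lemma \ref{lem:span} we may take each of $\eta_1,\dots,\eta_t$ in $\{x\}\cup W$. We then use \eqref{eq:commute} to move all the factors $H_x$ to the right. Since $B_x^i1=(i+1)!\,x^i$, this proves (a). Part (b) follows from Lemma \ref{lem:operators}(a) and \eqref{eq:commute}.

For (c), consider the concatenation map $\TT(V^*)\ot\TT(V^*)\to\TT(V^*)$. By Lemma \ref{lem:operators}(a), it intertwines $B_\eta\ot\id+\id\ot H_\eta$ with shuffling by $\eta$. Shuffling by $x$ commutes with shuffling by $w$. Taking iterated commutators, we find
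\[
\bigl(\ad_{B_x}^{t}(B_w)\,y\bigr)z+y\bigl(G_w^{(t)}z\bigr)=
\begin{cases}w\shuffle(yz)&\text{if }t=0,\\ 0&\text{if }t>0.\end{cases}
\]
Modulo $I_k$, we can therefore transfer the first $i-1$ operators $G$ in \eqref{eq:family} to the left factor, one at a time. This gives $f(a)\equiv yz$, where $z\in\Z$ and $y$ has order $a_0+(a_1+1)+\dots+(a_{i-1}+1)=p_i(a)-1$. So $yz\in A_{p_i(a)}$.
\end{proof}

\section{Partial symmetries of signature tensors}\label{sec:symmetry}

We record the failure of symmetry of a tensor $T\in V^{\ot k}$ in the set
\[
J(T)=\{p\in[k-1]\mid T\text{ is not fixed by the transposition }(p,p+1)\}.
\]
It is empty exactly when $T$ is symmetric. We can now say which other sets occur on the universal variety.

\begin{theorem}\label{thm:symmetry}
A nonempty set $J\subseteq[k-1]$ equals $J(T)$ for some $T\in\U_k(V)$ if and only if $|J|\ge\lfloor k/2\rfloor$. If $T\in\U_k(V)$ is nonzero and has increment zero, then $J(T)=[k-1]$.
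\end{theorem}
\begin{proof}
Let $T\in\U_k(V)$ be non-symmetric, with increment $v$. This covers every nonzero $T$ with $v=0$. If $v\neq0$, take $x$, $W$ and the leading form $F$ as in Lemma \ref{lem:leading}, and put $N=h$. If $v=0$, take any splitting $V^*=\C x\oplus W$, and put $F=T$ and $N=k-1$. By Lemma \ref{lem:leading} in the first case and by \eqref{eq:linear} in the second, $F$ annihilates $I_k$ and vanishes up to level $N$. Moreover $F\ne0$ and $J(F)\subseteq J(T)$. We show that $|J(F)|\ge N$.

Vanishing at level zero means that $\pair{x^k}{F}=0$. By Proposition \ref{prop:family}(a), some family \eqref{eq:family} has a member of order $k$ that does not annihilate $F$. By Proposition \ref{prop:family}(b), we can apply Lemma \ref{lem:sparse} to this family, with $\ell=n+1$. By Proposition \ref{prop:family}(c), all entries of all sequences in $S$ belong to $J(F)$. So $J(F)$ contains the $n$ entries of $p^*$ and the set $P$, which is disjoint from them. Hence
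\[
|J(F)|\ge n+|P|\ge n+(N-n)=N.
\]
This proves the necessity of the condition, and also the last statement.

For the converse, let $u,v\in V$ be linearly independent. For $c\in\R^k$ put
\begin{equation}\label{eq:tangent}
T_c=\frac{v^k}{k!}+\sum_{i=1}^kc_i\,v^{i-1}u\,v^{k-i},\qquad\text{so that}\qquad J(T_c)=\{p\mid c_p\ne c_{p+1}\}.
\end{equation}
Let $C\subset\R^k$ be the subspace, of codimension $h$, on which $\sum_ic_it^{i-1}$ is divisible by $(t-1)^h$. For $c\in C$, write this polynomial as $\sum_{n=h}^{k-1}\gamma_n(t-1)^n$. Since $\ad_v^n(u)=\sum_i\binom ni(-1)^{n-i}v^iuv^{n-i}$, we get
\[
T_c=\frac{v^k}{k!}+\sum_{n=h}^{k-1}\gamma_n\ad_v^n(u)\,v^{k-1-n}.
\]
So $T_c\in\U_k(V)$ by Lemma \ref{lem:examples}.

Let $C_J$ be the subspace of those $c\in C$ with $J(T_c)\subseteq J$. If $|J|=h$, then $\dim C_J\ge(h+1)-h=1$. A nonzero $c\in C_J$ is not constant, because its entries sum to zero. Thus $T_c$ is not symmetric, and the first part of the proof forces $J(T_c)=J$. If $|J|>h$, then $J$ is the union of its subsets of size $h$, so a general $c\in C_J$ has $J(T_c)=J$.
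\end{proof}

Taking $u$ and $v$ real, we see that every admissible set $J$ is realized by a piecewise linear path in a plane.

\begin{corollary}\label{cor:blocks}
Let $\alpha_1,\dots,\alpha_s$ be positive integers with sum $k$. Then $\Sym^{\alpha_1}V\ot\cdots\ot\Sym^{\alpha_s}V$ contains a non-symmetric signature tensor if and only if $s>k/2$.
\end{corollary}
\begin{proof}
A tensor $T$ lies in this space if and only if $J(T)$ is contained in the set of the $s-1$ proper partial sums of the $\alpha_i$. The inequality $s-1\ge h$ is equivalent to $s>k/2$.
\end{proof}

For the compositions $(1,k-1)$ and $(k-1,1)$ we recover the result of \cite[Section 5]{GS24}, together with its hypothesis $k\ge4$.

\section{The rank of a non-symmetric signature tensor}\label{sec:rank}

The \emph{rank} $\rk(T)$ of $T\in V^{\ot k}$ is the least number of tensors of the form $u_1\ot\cdots\ot u_k$ whose sum is $T$. We work over $\C$, so our lower bounds also hold for the real rank of a real tensor.

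\begin{theorem}\label{thm:rank}
Every nonzero $T\in\U_k(V)$ satisfies
\begin{equation}\label{eq:nine}
|J(T)|\le 9\,(\rk(T)-1).
\end{equation}
Consequently, if $T$ is not symmetric, then
\[
\rk(T)\ \ge\ 1+\frac19\left\lfloor\frac k2\right\rfloor\ >\ \frac k{18}.
\]
If $T$ is nonzero and has increment zero, then $\rk(T)\ge1+(k-1)/6$.
\end{theorem}

The proof needs some terminology. Fix a decomposition
\begin{equation}\label{eq:decomposition}
T=\sum_{j=1}^r\lambda_j\,u_{j,1}u_{j,2}\cdots u_{j,k},\qquad r=\rk(T).
\end{equation}
Its summands are linearly independent. We scale the vectors $u_{j,i}$ so that proportional ones are equal, and we call them \emph{letters}. The \emph{cut} $p\in\{0,\dots,k\}$ is the place after the first $p$ factors. The summand $j$ \emph{changes} at a cut $p\in[k-1]$ if $u_{j,p}\ne u_{j,p+1}$. If $p\in J(T)$, then some summand changes at $p$, and our aim is to count such cuts.

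For $L\subseteq[r]$, let $U_p(L)$ be the span of the prefixes $u_{j,1}\cdots u_{j,p}$ with $j\in L$. We say that $L$ \emph{splits} at $p$ if it is a disjoint union of nonempty sets $L'$ and $L''$ with $U_p(L)=U_p(L')\oplus U_p(L'')$. Define partitions $\LL_0,\dots,\LL_k$ of $[r]$ as follows. The partition $\LL_0$ has a single block, and $\LL_p$ is obtained from $\LL_{p-1}$ by splitting blocks at $p$ for as long as possible. Since $U_p(L)\subseteq U_{p-1}(L)\ot V$, induction gives
\begin{equation}\label{eq:direct}
U_p([r])=\bigoplus_{L\in\LL_{p-1}}U_p(L)=\bigoplus_{L\in\LL_p}U_p(L).
\end{equation}
The blocks of $\LL_k$ are singletons. Starting from the other end, the suffixes $u_{j,p+1}\cdots u_{j,k}$ define partitions $\RR_k,\dots,\RR_0$ in the same way.

\begin{definition}
A \emph{left event} at the cut $p\geq1$ is a pair $(p,L)$, with $L\in\LL_{p-1}$, such that the letters $u_{j,p}$ for $j\in L$ are not all equal. Its \emph{children} are the blocks of $\LL_p$ contained in $L$. A \emph{right event} at the cut $p\le k-1$ is a pair $(p,R)$, with $R\in\RR_{p+1}$, such that the letters $u_{j,p+1}$ for $j\in R$ are not all equal. Its children are the blocks of $\RR_p$ contained in $R$. An event \emph{involves} the summands in its block.
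\end{definition}

If $L\in\LL_{p-1}$ and $(p,L)$ is not an event, then all the prefixes in $L$ are extended by the same letter. So $L$ does not split at $p$, and $L\in\LL_p$. The same holds on the right. We will use this repeatedly. The dimension count in the next lemma is a simple instance of the phenomenon behind the splitting theorem of Lovitz and Petrov \cite{LoPe}.

\begin{lemma}\label{lem:events}
There are at most $r-1$ left events, and their numbers of children add up to at most $2(r-1)$. The same holds for right events.
\end{lemma}
\begin{proof}
Let $L\in\LL_{p-1}$, and let $\xi\in V^*$ vanish on no letter. Contracting the last factor with $\xi$ is a surjection $U_p(L)\to U_{p-1}(L)$. Suppose that it is bijective and that $(p,L)$ is an event. Choose $\eta\in V^*$ such that the numbers $\theta_j=\eta(u_{j,p})/\xi(u_{j,p})$, for $j\in L$, are not all equal. The inverse of our bijection, followed by contraction with $\eta$, is an endomorphism of $U_{p-1}(L)$. The $j$-th prefix is an eigenvector with eigenvalue $\theta_j$. Hence $L$ splits at $p-1$, which is impossible for a block of $\LL_{p-1}$.

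So $\dim U_p(L)\ge\dim U_{p-1}(L)$, with strict inequality at every event. As $p$ goes from $0$ to $k$, the dimension of $U_p([r])$ goes from $1$ to $r$. By \eqref{eq:direct}, there are at most $r-1$ left events. The number of blocks also goes from $1$ to $r$, and an event with $c$ children increases it by $c-1$. This gives the second bound.
\end{proof}

Now we bring in the equations \eqref{eq:linear}. A \emph{run} of the summand $j$ is a maximal interval of positions on which its letter is constant.

\begin{lemma}\label{lem:run}
Let $v$ be the increment of $T$ and let $w\in v^\perp$. Let $\{p+1,\dots,q\}$ be a run of the summand $j$, whose letter $u$ satisfies $w(u)\ne0$. Then $j$ is involved in an event at one of the cuts $p,\dots,q$.
\end{lemma}
\begin{proof}
Suppose not. Let $L$ be the block of $j$ in $\LL_{p-1}$, with $L=[r]$ if $p=0$. Let $R$ be its block in $\RR_{q+1}$, with $R=[r]$ if $q=k$. In the absence of events, the summands in $L$ have the same letters as $j$ in the positions $p,\dots,q$. The summands in $R$ have the same letters as $j$ in the positions $p+1,\dots,q+1$. Here we ignore the positions $0$ and $k+1$.

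The transpose of shuffling with $w$ is a sum of contractions. So \eqref{eq:linear} says that
\begin{equation}\label{eq:deletion}
\sum_{l=1}^r\sum_{i=1}^k\lambda_l\,w(u_{l,i})\;u_{l,1}\cdots u_{l,i-1}u_{l,i+1}\cdots u_{l,k}=0\qquad\text{in }V^{\ot(k-1)}.
\end{equation}
We apply a linear map $\Phi$ to the first $p$ factors of \eqref{eq:deletion}, and a linear map $\Psi$ to the last $k-q$ factors. If $p=0$, then $\Phi=\id_\C$. Otherwise $\Phi=\pi\ot\xi$. Here $\pi$ is an endomorphism of $V^{\ot(p-1)}$ that fixes $U_{p-1}(L)$ and kills $U_{p-1}([r]\setminus L)$, and $\xi\in V^*$ satisfies $\xi(u_{j,p})=1$ and $\xi(u)=0$. These exist by \eqref{eq:direct} and because $u_{j,p}\ne u$. Symmetrically, $\Psi=\id_\C$ if $q=k$. Otherwise $\Psi=\xi'\ot\pi'$, where $\xi'(u_{j,q+1})=1$ and $\xi'(u)=0$, while $\pi'$ fixes the suffixes $u_{l,q+2}\cdots u_{l,k}$ with $l\in R$ and kills the others. Note that $\xi$ acts on the $p$-th factor of \eqref{eq:deletion} and $\xi'$ on the $q$-th.

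Consider the term $(l,i)$ of \eqref{eq:deletion}.
\begin{itemize}
\item Let $i\le p$. Then $\Psi$ kills the term unless $l\in R$. If $l\in R$, its $p$-th factor is $u_{l,p+1}=u$, which $\xi$ kills.
\item Let $i>q$. Then $\Phi$ kills the term unless $l\in L$. If $l\in L$, its $q$-th factor is $u_{l,q}=u$, which $\xi'$ kills.
\item Let $p<i\le q$. Then the term is killed unless $l\in L\cap R$, and in that case its image does not depend on $i$.
\end{itemize}
What remains is
\[
(q-p)\,w(u)\sum_{l\in L\cap R}\lambda_l\,(u_{l,1}\cdots u_{l,p-1})\,u^{q-p-1}\,(u_{l,q+2}\cdots u_{l,k})=0 .
\]
The summands in $L\cap R$ share their letters in the positions $p,\dots,q+1$. Reinserting the missing common letters, we find that these summands of \eqref{eq:decomposition} add up to zero. Since $j\in L\cap R$, this contradicts their linear independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
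Choose $w\in v^\perp$ general. Then $w$ vanishes on a letter only if that letter is a multiple of $v$. So $\ker w$ contains at most one letter, and none if $v=0$.

By Lemma \ref{lem:events}, at most $2(r-1)$ cuts carry an event. Let $p\in J(T)$ be a cut that carries none, and let $j$ be a summand that changes at $p$. We show that $p$ can be recovered from an event or from a child of an event.

\emph{Case 1: $w(u_{j,p+1})\neq0$.} Apply Lemma \ref{lem:run} to the run of $j$ that starts at position $p+1$. It shows that there is a smallest cut $i>p$ at which $j$ is involved in an event, and that $u_{j,p+1}=\dots=u_{j,i}$.
\begin{itemize}
\item Suppose that $j$ is involved in a left event $(i,L)$. The summands in $L$ share their letters in the positions $p,\dots,i-1$. So either $p=i-1$, or $p$ is the largest cut smaller than $i-1$ at which a summand in $L$ changes. This gives two possibilities for each left event, hence at most $2(r-1)$ cuts.
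\item Suppose that $j$ is involved in a right event at $i$, and let $R$ be the child containing $j$. The summands in $R$ share their letters in the positions $p+1,\dots,i$. So $p$ is the largest cut smaller than $i$ at which a summand in $R$ changes. This gives one possibility for each child of a right event, hence at most $2(r-1)$ cuts.
\end{itemize}

\emph{Case 2: $w(u_{j,p+1})=0$.} Then $w(u_{j,p})\ne0$. Apply Lemma \ref{lem:run} to the run of $j$ that ends at position $p$. It shows that there is a largest cut $i<p$ at which $j$ is involved in an event, and that $u_{j,i+1}=\dots=u_{j,p}$.
\begin{itemize}
\item Suppose that $j$ is involved in a left event at $i$, and let $L$ be the child containing $j$. The summands in $L$ share their letters in the positions $i+1,\dots,p$. So $p$ is the smallest cut larger than $i$ at which a summand in $L$ changes. This gives at most $2(r-1)$ cuts.
\item Suppose that $j$ is involved in a right event $(i,R)$. The summands in $R$ share their letters in the positions $i+2,\dots,p+1$. So $p+1$ is the first position after $i+1$ in which a summand in $R$ has its letter in $\ker w$. This gives at most $r-1$ cuts.
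\end{itemize}

Adding up, we obtain $|J(T)|\le(2+2+2+2+1)(r-1)$, which is \eqref{eq:nine}. If $v=0$, then Case 2 does not occur and $|J(T)|\le6(r-1)$. Both rank bounds now follow from Theorem \ref{thm:symmetry}.
\end{proof}

The next corollary gathers our results. The equivalence of (a) and (b) is \cite[Theorem 7.1]{AGRSS}, which we have not used.

\begin{corollary}\label{cor:equivalences}
Let $g\in\G(V)$ and suppose that $T=g_k$ is nonzero. The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ has rank one.
\item[(a')] $\rk(T)<1+\lfloor k/2\rfloor/9$.
\item[(b)] $T$ is symmetric.
\item[(b')] $T$ is fixed by at least $\lceil k/2\rceil$ adjacent transpositions.
\item[(c)] $g$ agrees up to level $k$ with the signature $\exp(g_1)$ of a segment.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (c) implies (a) and (b), and these imply (a') and (b') respectively. Theorem \ref{thm:rank} gives (a')$\Rightarrow$(b), and Theorem \ref{thm:symmetry} gives (b')$\Rightarrow$(b). If (b) holds, then $T=v^k/k!$ with $v=g_1\neq0$. Choose $x\in V^*$ with $x(v)=1$. For $y\in(V^*)^{\ot i}$ with $i\le k$, both $\pair yg$ and $\pair{y}{\exp(v)}$ equal $\pair{x^{\shuffle(k-i)}\shuffle y}{T}$. So (c) holds.
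\end{proof}

Paths with two independent segments have rank $h+1$ at level $k$, by \cite[Section 3]{GS24}. So the linear growth in Theorem \ref{thm:rank} cannot be improved. One might expect these paths to give the minimum, but they do not.

\begin{example}\label{ex:lowrank}
Let $k\ge4$ and let $u,v\in V$ be linearly independent. Write $\ad_u^h(v)=\sum_{i=0}^{h}\gamma_i\,u^{i}v\,u^{h-i}$, where $\gamma_i=(-1)^{h-i}\binom hi$. By Lemma \ref{lem:examples},
\[
T=\Bigl(\frac{v^{h+1}}{k!}+\ad_u^h(v)\Bigr)v^{k-h-1}
\]
is a signature tensor with increment $v$. It differs from $v^k/k!$, so it is not symmetric. Let $\zeta$ be a primitive $h$-th root of unity, and choose $\theta\in\C$ with $\theta^h\gamma_0\cdots\gamma_h=1/k!$. Then
\[
\frac{v^{h+1}}{k!}+\ad_u^h(v)=\frac1{h\theta}\sum_{s=0}^{h-1}\zeta^{-s}\,(u+\zeta^s\theta\gamma_0v)\ot\cdots\ot(u+\zeta^s\theta\gamma_hv).
\]
Indeed, the sum over $s$ keeps only the words in which the number of factors $v$ is congruent to $1$ modulo $h$. As $h\ge2$, this number is $1$ or $h+1$. Hence $\rk(T)\le\lfloor k/2\rfloor$.
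\end{example}

\begin{remark}
Theorem \ref{thm:rank} has no analogue for border rank. The tensors \eqref{eq:tangent} lie in the tangent space to the Segre variety at $v^k$. So for every $k\ge2$ there are non-symmetric signature tensors of border rank two. In particular, the theorem cannot be proved by flattenings, or by any other equations of secant varieties.
\end{remark}

When the degree $m(T)$ of the leading form is small, we can match Example \ref{ex:lowrank}. For this we combine Lemma \ref{lem:sparse} with the substitution method of algebraic complexity theory \cite{BCS}.

\begin{proposition}\label{prop:degree}
If $T\in\U_k(V)$ is non-symmetric and has nonzero increment, then
\[
\rk(T)\ge\lfloor k/2\rfloor+2-m(T).
\]
\end{proposition}
\begin{proof}
Let $x$, $W$ and $F$ be as in Lemma \ref{lem:leading}, and put $m=m(T)$. Choose $w_1,\dots,w_m\in W$ such that some word $y(a)=x^{a_0}w_1x^{a_1}\cdots w_mx^{a_m}$ of order $k$ does not annihilate $F$. The position of $w_i$ in $y(a)$ is $p_i(a)$. The family $f(a)=a!\,y(a)$ satisfies \eqref{eq:ladder}, with $\ell=m$. Lemma \ref{lem:sparse} provides $S$, $p^*$ and $P$, with $|P|\ge h-m+1$. Observe that, for $|a|=k-m$, the value $\pair{y(a)}{T}=\pair{y(a)}{F}$ does not change if we add elements of $W$ to some of the factors $x$, because $T$ has no component of degree larger than $m$.

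Take a decomposition \eqref{eq:decomposition}. We choose covectors $\xi_1,\dots,\xi_k$ from left to right, with $\xi_{p_i^*}=w_i$ and with $\xi_s\in x+W$ in all other positions $s$. In those other positions that are not in $P$, we take $\xi_s=x$.

If $s\in P$, there is a sequence $p(a)\in S$ that begins with $p^*_1,\dots,p^*_{i-1},s$, and $s<p_i^*$. By the observation above, $T$ is still nonzero on $y(a)$ after we replace its first $s-1$ factors by $\xi_1,\dots,\xi_{s-1}$. So some summand $j$ has $\xi_l(u_{j,l})\neq0$ for all $l<s$, and $w_i(u_{j,s})\neq0$. We choose $\xi_s\in x+\C w_i$ with $\xi_s(u_{j,s})=0$.

In this way each element of $P$ kills a new summand. The same observation gives $\pair{\xi_1\cdots\xi_k}{T}\neq0$, so some summand is never killed. Hence $\rk(T)\ge|P|+1$.
\end{proof}

We end with the question that Theorem \ref{thm:rank} answers only up to a constant factor.

\begin{problem}
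Is the least rank of a non-symmetric tensor in $\U_k(V)$ equal to $\lfloor k/2\rfloor$ for every $k\geq4$?
\end{problem}

The answer is yes for $k=4$ and $k=5$. By Proposition \ref{prop:degree}, a counterexample with nonzero increment must have $m(T)\ge3$. Paths with two independent segments have $J(T)=[k-1]$, so the constant in \eqref{eq:nine} cannot be lowered below $2$. A positive answer in general would therefore need more than a better count of adjacent transpositions.

\end{document}
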